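\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bchi}{\overline{\chi}}
\newcommand{\repr}{\mathsf{repr}}
\newcommand{\val}{\mathsf{val}}
\DeclareMathOperator*{\Res}{Res}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\newcommand{\step}[1]{\medskip\par\noindent{\itshape #1.} }

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
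\numberwithin{equation}{section}

\begin{document}
\title{Asymptotic Analysis of Modified Dirichlet Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Modified character, summatory function, Erd\H{o}s discrepancy problem, periodic fluctuation, invariant measure, Riesz product}
\subjclass[2020]{11N37; 11K38, 11L40, 37A44}

\begin{abstract}
A modified character is obtained from a primitive Dirichlet character by
assigning new values of modulus one at $k$ primes. Klurman, Mangerel, Pohoata
and Ter\"av\"ainen conjectured that its summatory function is
$\Omega((\log x)^k)$. We prove this whenever the new values are roots of unity,
and hence for all real-valued modified characters.

For arbitrary values, the conjectured bound is shown to hold if and only if
the values are joint eigenvalues of a complex measure on the circle under
multiplication by the $k$ primes. It follows that for $k\ge2$, any further case
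of the conjecture would refute Furstenberg's $\times p\times q$ conjecture.
In these cases we prove unconditionally the lower bound
$(\log x)^{(k+1)/2-\eps}$, where the best general exponent known was
$\max\{1,(k-3)/2\}$.

As an application, we find the function of slowest growth among all
$\pm1$-valued modified characters.
\end{abstract}

\maketitle

\part{Introduction}

\section{Synopsis: The Problem and the Result}

Let $\chi$ be a primitive Dirichlet character of conductor $Q>1$, and let $S$ be
a set of $k\ge1$ primes. A completely multiplicative function $f$ is a
\emph{modified character} with \emph{modification set} $S$ if
\begin{equation*}
  f(p)=\chi(p)\quad\text{for $p\notin S$},\qquad
  f(p)\ne\chi(p)\ \text{ and }\ \abs{f(p)}=1\quad\text{for $p\in S$}.
\end{equation*}
We are concerned with its summatory function and the maximum thereof,
\begin{equation*}
  F(x)\coloneqq\sum_{n\le x}f(n),\qquad M(X)\coloneqq\max_{x\le X}\abs{F(x)}.
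\end{equation*}
Modified characters are believed to be extremal among the completely
multiplicative functions in the Erd\H{o}s discrepancy problem; see
\cite{Tao,KMPT}. It is easy to see that $F(x)=O((\log x)^k)$. Klurman, Mangerel,
Pohoata and Ter\"av\"ainen~\cite{KMPT} conjectured that this is sharp, i.e.,
\begin{equation}\label{eq:conjecture}
  \limsup_{x\to\infty}\frac{\abs{F(x)}}{(\log x)^k}>0.
\end{equation}
We use the formulation of Aymone~\cite{Aymone}, who observed that $\chi$ has to
be primitive.

We prove \eqref{eq:conjecture} for every real-valued $f$, which is the setting of
Erd\H{o}s's problem, and more generally whenever the values $f(p)$, $p\in S$, are
roots of unity.

The case $k=1$ is known~\cite{KMPT}. This leaves the case where $k\ge2$ and some
$f(p)$ has infinite order. We do \emph{not} decide this case unconditionally.
We show that there \eqref{eq:conjecture} is equivalent to the existence of a
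certain measure on the circle, and that such a measure yields a counterexample to
Furstenberg's conjecture. So if Furstenberg's conjecture is true, then we have
found all cases in which \eqref{eq:conjecture} holds. Without any hypothesis, we
obtain \eqref{eq:conjecture} with any exponent smaller than $(k+1)/2$ in place
of~$k$.

\section{How to Read this Paper}

The \emph{main statement} and an example are in Section~\ref{sec:condensed}.
Section~\ref{sec:overview} explains the \emph{method} and its origins. The
\emph{full results} in Section~\ref{sec:results} also allow infinitely many
modified primes and a factor $n^{it}$. Part~\ref{part:application} contains the
\emph{application} to $\pm1$-valued functions.

A reader who only wants the \emph{proof of the conjecture for real functions}
needs Sections~\ref{sec:results}, \ref{sec:notations} and
\ref{sec:proof-fluctuation}, Lemma~\ref{lem:characters}, and the first and last
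steps of Section~\ref{sec:proof-full}. The exponent $(k+1)/2$ is treated in
Section~\ref{sec:proof-half}, and the link to Furstenberg's conjecture in
Sections~\ref{sec:proof-eigenmeasures} and~\ref{sec:proof-converse}.

\section{Condensed Main Result and a First Example}\label{sec:condensed}

Let $\T\coloneqq\R/\Z$. \emph{Furstenberg's conjecture} for two distinct primes
$p$ and $q$ asserts that Lebesgue measure is the only atomless Borel probability
measure on $\T$ which is invariant under both $y\mapsto py$ and $y\mapsto qy$.
It grew out of~\cite{Furstenberg} and is open for every pair of primes.

\begin{theorem}\label{thm:simple}
Let $f$ be a modified character whose modification set $S$ has $k$ elements. The
following statements hold as $X\to\infty$.
\begin{enumerate}
\item If $f(p)$ is a root of unity for every $p\in S$, in particular if $f$ is
  real-valued, then
  \begin{equation*}
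    (\log X)^k\ll M(X)\ll(\log X)^k.
  \end{equation*}
\item If $k\ge2$, then $M(X)\gg(\log X)^{(k+1)/2-\eps}$ for every $\eps>0$,
  whatever the values $f(p)$ are.
\item Suppose that $k\ge2$ and that $f(p)$ is not a root of unity for some
  $p\in S$. If Furstenberg's conjecture holds for some pair of primes in $S$,
  then $M(X)=o((\log X)^k)$.
\end{enumerate}
\end{theorem}

This theorem is proved in Section~\ref{sec:proof-simple}. The lower bounds hold
for all large $X$, not only along a subsequence.

\begin{example}\label{ex:first}
Let $\chi$ be the non-principal character modulo $3$, and set
$f(3)=f(7)=f(13)=f(19)=-1$. This function is plotted in~\cite{Aymone}; the
best lower bound known for it was $\Omega(\log x)$.
Theorem~\ref{thm:simple} shows that $M(X)$ has exact order $(\log X)^4$.

The proof uses the Legendre symbol $\psi$ modulo $41$. It agrees with $f$ at the
four modified primes, and its parity is opposite to that of $\chi$. The large
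values of $F$ occur at suitable points $3D(j+u/41)$, where $D$ is a power of
$3\cdot7\cdot13\cdot19$ and $j$, $u$ are integers. They are there because
$L(1,\chi\psi)\neq0$.
\end{example}

\section{Overview of the Full Results and Proofs}\label{sec:overview}

\subsection{From Eigenvectors to Eigenmeasures}

Our method resembles the analysis of regular sequences by Heuberger and
Krenn~\cite{HK}. They write a summatory function as a sum involving the powers
$C^j$ of a matrix and multiply it by a left eigenvector of $C$. The powers then
become scalars, and the eigenvalue $1$ produces a power of the logarithm. The
periodic fluctuations are identified after smoothing, and their Fourier
coefficients are residues of a Dirichlet series.

Their theorems do not apply here. The modification of the
character modulo $3$ at the prime $3$ is a regular sequence, yet its summatory
function lies entirely in their error term. With several modified primes, there
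is no single base and no finite matrix to work with. The role of $C$ is played by the
commuting operators $g(y)\mapsto g(py)$, $p\in S$, acting on functions on $\T$.
Their left eigenvectors are complex measures, which we call
\emph{eigenmeasures}.

\subsection{High Level Overview of the Proofs}

Let $D=\prod_{p\in S}p^K$. We first smooth $F$ by averaging it over arithmetic
progressions of difference $QD$. What remains is a periodic fluctuation
\begin{equation*}
  \Psi_K(y)=\sum_{d\mid D}c_d B(dy)
\end{equation*}
with a fixed step function $B$ and explicit coefficients $c_d$
(Theorem~\ref{thm:fluctuation}). Progressions of length $D^{O(1)}$ suffice, so
$K$ is of order $\log X$.

Integration against an eigenmeasure with eigenvalues $f(p)$ turns this sum into
a product of $k$ geometric sums of ratio $1$. This gives the order $K^k$. For
roots of unity, an eigenmeasure comes from an auxiliary Dirichlet character.
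Conversely, if $F$ is as large as conjectured, then an eigenmeasure arises as a
weak limit on a space of digit sequences (Theorem~\ref{thm:converse}).

If no eigenmeasure is available, we integrate against a Riesz product instead.
It has about $K/\log K$ factors, and each of them gains almost $K^{(k-1)/2}$.
Heuristically, $(k+1)/2$ is the true exponent for typical values $f(p)$: the
largest of $e^{O(K)}$ sums of $K^k$ random signs has order $K^{(k+1)/2}$. We
prove no upper bound of this kind.

\subsection{Relation to Previous Work}

Borwein, Choi and Coons~\cite{BCC} obtained logarithmic growth for Legendre
symbols modified at their conductor. The bound $\Omega(\log x)$ for all modified
characters is due to Klurman, Mangerel, Pohoata and Ter\"av\"ainen~\cite{KMPT}.
Aymone~\cite{Aymone} used the pole of the Dirichlet series of $f$ at zero to
obtain an exponent $N$ which is at most the number of $p\in S$ with $f(p)=1$.
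This gives \eqref{eq:conjecture} when $\chi$ is odd and $f(p)=1$ for all
$p\in S$. Aymone, Chaves and Ramos~\cite{ACR} obtained the exponent $(k-3)/2$.
They record $\max\{1,N,(k-3)/2\}$ as the best exponent known.

Several devices used below are classical. Averaging an error term over
progressions goes back to Erd\H{o}s and Shapiro~\cite{ES} and was refined by
Montgomery~\cite{Montgomery}. An auxiliary character of opposite parity appears
in Paley's construction of large character sums~\cite{Paley}. Riesz products
were applied to discrepancy by Hal\'asz~\cite{Halasz}. Avoiding differences by
restricting digits is an idea of Ruzsa~\cite{Ruzsa}. The passage to a space of
digit sequences and the descent from it have a parallel in~\cite{HK}, whose notation we adapt; that
multiplication acts locally on digits is well known, cf.~\cite{Rudolph}.

Rudolph~\cite{Rudolph} proved Furstenberg's conjecture for ergodic measures of
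positive entropy. Hypothetical counterexamples with eigenfunctions are studied
by Burton and Juschenko~\cite{BJ}.

\section{Full Results}\label{sec:results}

\subsection{Setting and Notations}\label{sec:setting}

Let $\chi$ be a primitive character of conductor $Q>1$. From now on, $f$ is a
completely multiplicative function with $\abs{f}\le1$ such that
\begin{equation}\label{eq:close}
  \sum_p\frac{\abs{f(p)-\chi(p)}}{p^\sigma}<\infty\qquad\text{for some $0<\sigma<1$}.
\end{equation}
We let $S$ be a set of $k\ge1$ primes such that $f(p)\neq\chi(p)$ and
$\abs{f(p)}=1$ for $p\in S$. There may be further primes with $f(p)\ne\chi(p)$.
We fix $t\in\R$ and use the following notations.
\begin{itemize}
\item We set $P\coloneqq\prod_{p\in S}p$, $e(y)\coloneqq\exp(2\pi iy)$ and
  $M_t(X)\coloneqq\max_{x\le X}\abs{\sum_{n\le x}f(n)n^{it}}$. The $p$-adic
  valuation is $v_p$.
\item We write $\widetilde F(x)$ for the mean of the two one-sided limits of $F$
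  at $x$.
\item With the Gauss sum $\tau(\chi)$, we set
  \begin{equation}\label{eq:B}
    \kappa\coloneqq\frac{\chi(-1)\tau(\chi)}{2\pi i},\qquad
    B(y)\coloneqq\kappa\sum_{h\ne0}\frac{\bchi(h)}{h}e(hy).
  \end{equation}
  Sums over $h\neq0$ are limits of symmetric partial sums.
\item The multiplicative function $w$ is defined by
  $w(p^j)\coloneqq(f(p)-\chi(p))f(p)^{j-1}$ for $j\ge1$. Thus $f$ is the
  Dirichlet convolution of $\chi$ and $w$.
\end{itemize}
Implicit constants may depend on $f$, $\chi$, $S$, $\sigma$, $t$ and $\eps$, but
never on $K$ or $X$.

\subsection{The Periodic Fluctuation}

For an integer $K\ge1$, let $D\coloneqq P^K$. For $p\in S$, we set
\begin{equation}\label{eq:local}
  \gamma_p(0)\coloneqq\frac{w(p^K)}{1-f(p)\bchi(p)/p},\qquad
  \gamma_p(a)\coloneqq w(p^{K-a})\quad\text{for $1\le a\le K$},
\end{equation}
and for $d\mid D$, we set
\begin{equation*}
  c_d\coloneqq C_f\prod_{p\in S}\gamma_p(v_p(d))\qquad\text{with}\qquad
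  C_f\coloneqq\prod_{p\notin S}\frac{p-\abs{\chi(p)}^2}{p-f(p)\bchi(p)}.
\end{equation*}
The product $C_f$ converges absolutely by \eqref{eq:close} and has no zero
factor. Hence $C_f\ne0$ and
\begin{equation}\label{eq:size-c}
  1\ll\abs{c_d}\ll1\qquad\text{for all $d\mid D$}.
\end{equation}

\begin{theorem}\label{thm:fluctuation}
Let $\Psi_K(y)\coloneqq\sum_{d\mid D}c_dB(dy)$ and
$J\coloneqq D^{\ceil{2/(1-\sigma)}}$. Then
\begin{equation}\label{eq:average}
  \frac1J\sum_{J\le j<2J}\Bigl(\widetilde F\bigl(QD(j+y)\bigr)
  -\widetilde F\bigl(QD(j+y')\bigr)\Bigr)=\Psi_K(y)-\Psi_K(y')+O(1)
\end{equation}
uniformly for $y$, $y'\in[0,1]$. Moreover,
\begin{equation}\label{eq:transfer}
  \sup_y\abs{\Psi_K(y)}\le2M_t(2QDJ)+O(1).
\end{equation}
\end{theorem}

This theorem is proved in Section~\ref{sec:proof-fluctuation}.

\subsection{Eigenmeasures}

For a complex Borel measure $\nu$ on $\T$, we write
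$\hat\nu(n)\coloneqq\int e(ny)\,\dd\nu(y)$. We call $\nu$ an
\emph{eigenmeasure} if, for each $p\in S$, its image under $y\mapsto py$ is
$f(p)\nu$. Equivalently,
\begin{equation}\label{eq:eigen}
  \hat\nu(pn)=f(p)\hat\nu(n)\qquad\text{for $p\in S$ and $n\in\Z$}.
\end{equation}

\begin{proposition}\label{prop:eigenmeasures}\leavevmode
\begin{enumerate}
\item If $f(p)$ is a root of unity for every $p\in S$, then there is a non-zero
  eigenmeasure with finite support.
\item Suppose that $f(p)$ is not a root of unity for some $p\in S$, and let $\nu$
  be a non-zero eigenmeasure. Then $\abs{\nu}$ is invariant under
  multiplication by every prime in $S$, has no atoms, and is not a multiple of
  Lebesgue measure.
\end{enumerate}
\end{proposition}

The proof is in Section~\ref{sec:proof-eigenmeasures}.

\subsection{Lower Bounds and the Converse}

\begin{theorem}\label{thm:lower}
In the setting of Section~\ref{sec:setting}, the following hold as $X\to\infty$.
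\begin{enumerate}
\item If there is a non-zero eigenmeasure, then $M_t(X)\gg(\log X)^k$.
\item If $k\ge2$, then $M_t(X)\gg(\log X)^{(k+1)/2-\eps}$ for every $\eps>0$.
\end{enumerate}
\end{theorem}

The two parts are proved in Sections~\ref{sec:proof-full}
and~\ref{sec:proof-half}. If $f$ satisfies \eqref{eq:close} and infinitely many
primes qualify for $S$, then the second part shows that $M_t(X)$ grows faster
than every power of $\log X$.

\begin{theorem}\label{thm:converse}
Let $f$ be a modified character with modification set $S$. Then
\eqref{eq:conjecture} holds if and only if there is a non-zero eigenmeasure.
\end{theorem}

This theorem is proved in Section~\ref{sec:proof-converse}. It shows in
particular that the validity of \eqref{eq:conjecture} depends only on $S$ and the
values $f(p)$, $p\in S$, and not on $\chi$.

\part{Application}\label{part:application}

\section{The Slowest $\pm1$-Valued Function}

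Let $f_3$ be the completely multiplicative function with $f_3(3)=-1$ and
$f_3(p)\equiv p\pmod3$, $f_3(p)=\pm1$, for $p\neq3$. It is a variant of the
example in~\cite{BCC}; see also~\cite{Tao}. No other way of modifying a character
does as well.

\begin{corollary}\label{cor:slowest}
Let $f$ be a completely multiplicative function with values $\pm1$ which
satisfies \eqref{eq:close} for some primitive character $\chi$ of conductor
$Q>1$. Then
\begin{equation*}
  L\coloneqq\liminf_{X\to\infty}\frac{M(X)}{\log X}\ge\frac1{2\log3},
\end{equation*}
with equality if and only if $f=f_3$.
\end{corollary}

\begin{proof}
\step{Reduction to One Prime}
By Dirichlet's theorem and \eqref{eq:close}, the character $\chi$ is real. If
$f(p)\ne\chi(p)$ for at least two primes, then $L=\infty$ by
Proposition~\ref{prop:eigenmeasures} and Theorem~\ref{thm:lower}. Since $f$ and
$\chi$ differ at the prime divisors of $Q$, we may assume that $Q$ is a power of
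a prime $p$ and that they differ at no other prime. So $Q=p$ is odd, or
$Q\in\{4,8\}$. With the $Q$-periodic function $A(r)\coloneqq\sum_{n\le r}\chi(n)$,
we have
\begin{equation*}
  F(N)=\sum_{j\ge0}f(p)^jA\bigl(\floor{N/p^j}\bigr).
\end{equation*}

\step{Odd Primes}
Here the $j$th summand depends only on the $j$th digit of $N$ in base $p$. For
$p=3$, the values of $A$ are $0$, $1$, $0$. This gives $L=1/\log3$ if $f(3)=1$
and $L=1/(2\log3)$ if $f(3)=-1$.

Let $p\ge5$ and $\Delta\coloneqq\max A-\min A$. The largest and smallest values
of $F(N)$ for $0\le N<p^\ell$ differ by $\ell\Delta$, so $L\ge\Delta/(2\log p)$.
It remains to show that $p<3^\Delta$. By \eqref{eq:polya} below and Parseval's
identity, the variance of $A$ over a period is $(p^2-1)/(12p)$. It is also at most
$\Delta^2/4$, whence $p\le3\Delta^2$. This gives $p<3^\Delta$ unless $\Delta=2$ and
$p=11$. But for $p=11$ we have $A(5)=3$, so $\Delta\ge3$.

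\step{The Prime $2$}
Let the binary expansion of $N$ consist of repetitions of the block $01$, $001$
or $0011$. Apart from the leading digits, $\floor{N/2^j}\bmod8$ then runs
periodically through $(5,2)$, $(1,4,2)$ or $(3,1,4,6)$, respectively. The table
lists a block and the resulting increase of $\abs{F(N)}$ per digit for each of the
three real primitive characters.
\begin{equation*}
  \begin{array}{c|c|cc|cc}
    Q&A(0),\ldots,A(7)&\multicolumn{2}{c|}{f(2)=1}&\multicolumn{2}{c}{f(2)=-1}\\\hline
    4&0,1,1,0,0,1,1,0&01&1&0011&1/2\\
    8&0,1,1,0,0,-1,-1,0&001&2/3&01&1\\
    8&0,1,1,2,2,1,1,0&01&1&0011&1/2
  \end{array}
\end{equation*}
In all cases, $L\ge1/(2\log2)>1/(2\log3)$.
\end{proof}

\part{Proofs}

\section{Additional Notations and Quoted Results}\label{sec:notations}

The M\"obius function is $\mu$. The sawtooth function is
$\beta(y)\coloneqq-\frac1{2\pi i}\sum_{h\ne0}e(hy)/h$; it equals
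$y-\floor{y}-\frac12$ for $y\notin\Z$ and $0$ for $y\in\Z$. We let $\Gamma$ be the
subgroup of $\Q^\times$ generated by $-1$ and $S$.

We need some textbook facts; see~\cite{MV} for those on characters. If $\xi$ is
a non-principal Dirichlet character, then $L(1,\xi)\ne0$. If $\psi$ is a
primitive character modulo $v\ge1$, then the evaluation of Gauss sums shows that
\begin{equation}\label{eq:nu-psi}
  \nu_\psi\coloneqq\frac1{\tau(\overline\psi)}\sum_{u\bmod v}\overline\psi(u)\,\delta_{u/v}
  \qquad\text{satisfies}\qquad\hat\nu_\psi(n)=\psi(n)\quad\text{for all $n\in\Z$}.
\end{equation}
The same evaluation gives P\'olya's expansion: there is a constant $b_0$ with
\begin{equation}\label{eq:polya}
  \sideset{}{'}\sum_{n\le Qy}\chi(n)=b_0+B(y)\qquad\text{for $y\ge0$},
\end{equation}
where a term $n=Qy$ has weight $\frac12$. Thus $B$ is a $1$-periodic step function
of mean zero which equals $-b_0$ on $[0,1/Q)$. By the Dirichlet--Jordan theorem,
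the series for $B$ and $\beta$ converge everywhere and have uniformly bounded
partial sums. They may therefore be integrated termwise against any complex
measure.

We also quote three theorems.
\begin{itemize}
\item \emph{Chevalley}~\cite[Th\'eor\`eme~1]{Chevalley}. For every $n\ge1$, there
  is a positive integer $v$ coprime to $P$ such that every element of $\Gamma$ which
  is congruent to $1$ modulo $v$ is the $n$th power of an element of $\Gamma$.
\item \emph{Davenport}~\cite{Davenport}. We have
  $\sum_{m\ge1}\mu(m)\beta(my)/m=-\sin(2\pi y)/\pi$ uniformly for $y\in\R$.
\item \emph{Yu}~\cite{Yu}. Let $p$, $q_1$, \ldots, $q_r$ be distinct primes. There
  is a constant $C_1>0$ such that $v_p(q_1^{b_1}\dotsm q_r^{b_r}-1)\le C_1\log K$
  whenever $K\ge3$ and the integers $b_j$ are not all zero and satisfy
  $\abs{b_j}\le K$.
\end{itemize}

\section{The Periodic Fluctuation: Proof of Theorem~\ref{thm:fluctuation}}
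\label{sec:proof-fluctuation}

\begin{proof}[Proof of Theorem~\ref{thm:fluctuation}]
\step{Explicit Expression for the Summatory Function}
By the Euler product and \eqref{eq:close}, we have
\begin{equation}\label{eq:w-sum}
  \sum_{m\ge1}\abs{w(m)}m^{-\sigma}<\infty.
\end{equation}
As $f$ is the convolution of $\chi$ and $w$, \eqref{eq:polya} yields
$\widetilde F(x)=\sum_{m\ge1}w(m)\bigl(b_0+B(x/(Qm))\bigr)$. The terms with $m>x$
vanish. Hence the left-hand side of \eqref{eq:average} equals $\sum_mw(m)\Delta_m$
with
\begin{equation*}
  \Delta_m\coloneqq\frac1J\sum_{J\le j<2J}
  \Bigl(B\Bigl(\frac{D(j+y)}m\Bigr)-B\Bigl(\frac{D(j+y')}m\Bigr)\Bigr).
\end{equation*}

\step{Complete Averages}
Write $m=gm'$ with $g=\gcd(m,D)$. Averaging \eqref{eq:B} over $j$ modulo $m$ keeps
exactly the terms with $m'\mid h$. Thus
\begin{equation*}
  B_m(y)\coloneqq\frac1m\sum_{0\le j<m}B\Bigl(\frac{D(j+y)}m\Bigr)
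  =\frac{\bchi(m')}{m'}B\Bigl(\frac Dg\,y\Bigr).
\end{equation*}
In particular, $B_m(y)=O(D/m)$. We collect the terms with $D/g=d$, which are those
with $m=m'D/d$ and $\gcd(m',d)=1$, and get
\begin{equation*}
  \sum_{m\ge1}w(m)B_m(y)=\sum_{d\mid D}B(dy)
  \sum_{\gcd(m',d)=1}\frac{w(m'D/d)\,\bchi(m')}{m'}.
\end{equation*}
The inner sum has an absolutely convergent Euler product. A prime $p\mid d$
contributes $w(p^{K-v_p(d)})$. A prime $p\in S$ with $p\nmid d$ contributes
$\sum_{j\ge0}w(p^{K+j})\bchi(p)^jp^{-j}=\gamma_p(0)$. Since
$\sum_jw(p^j)z^j=(1-\chi(p)z)/(1-f(p)z)$, the primes outside $S$ contribute $C_f$.
So the inner sum is $c_d$, and
\begin{equation}\label{eq:Psi-series}
  \sum_{m\ge1}w(m)B_m(y)=\Psi_K(y).
\end{equation}

\step{Bounding the Error}
Let $E_m\coloneqq\Delta_m-B_m(y)+B_m(y')$. The summand in $\Delta_m$ is bounded and
has period $m$ in $j$, so $E_m=O(m/J)$.

For a second bound, note that the intervals with endpoints $D(j+y)/m$ and
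$D(j+y')/m$ lie in $[DJ/m,2DJ/m]$ and have disjoint interiors. Thus
$J\abs{\Delta_m}$ is at most the variation of $B$ on this interval. The variation
is $O(DJ/m+1)$, and it is zero if $m>2QDJ$. In either case it is $O(DJ/m)$. Hence
$E_m=O(D/m)$.

Combining the two bounds and using $J^{(1-\sigma)/2}\ge D$, we obtain
\begin{equation*}
  E_m\ll\Bigl(\frac mJ\Bigr)^{(1-\sigma)/2}\Bigl(\frac Dm\Bigr)^{(1+\sigma)/2}\le m^{-\sigma}.
\end{equation*}
Now \eqref{eq:w-sum} and \eqref{eq:Psi-series} give \eqref{eq:average}.

\step{The Maximum}
The $j$th summand in \eqref{eq:average} involves $O(D)$ integers $n$, all lying in
$[QDj,QD(j+1)]$. For these, $n^{it}=(QDj)^{it}+O(1/J)$. The summand therefore has
modulus at most $2M_t(2QDJ)+O(D/J)$. We integrate \eqref{eq:average} over
$y'\in[0,1]$. As $\Psi_K$ has mean zero, this gives \eqref{eq:transfer}.
\end{proof}

\begin{remark}
As in~\cite{HK}, the Fourier coefficients of the fluctuation are residues. By
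\eqref{eq:Psi-series}, the coefficient of $e(ny)$, $n\ne0$, is the sum of
$\kappa w(m)\bchi(h)/h$ over all $m\ge1$ for which $h=nm/D$ is an integer.
Inserting $f=\chi*w$ and evaluating a Gauss sum shows that this equals
\begin{equation*}
  \frac{QD}{2\pi in}\Res_{s=1}\sum_{m\ge1}f(m)\,e\Bigl(-\frac{nm}{QD}\Bigr)m^{-s}.
\end{equation*}
\end{remark}

\begin{remark}\label{rem:reduction}
For large $X$, let $K$ be maximal with $2QDJ\le X$. Then $K\gg\log X$. By
\eqref{eq:transfer}, a bound $\sup\abs{\Psi_K}\gg K^c$ for all large $K$, where
$c>0$, implies that $M_t(X)\gg(\log X)^c$ for all large $X$.
\end{remark}

\section{Eigenmeasures: Proof of Proposition~\ref{prop:eigenmeasures}}
\label{sec:proof-eigenmeasures}

We have $\Gamma\cong\{\pm1\}\times\Z^k$. A character of $\Gamma$ of finite order is
therefore given by an arbitrary sign at $-1$ and arbitrary roots of unity at the
primes in $S$.

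\begin{lemma}\label{lem:characters}
Let $\theta$ be a character of $\Gamma$ of finite order. Then there is a primitive
Dirichlet character $\psi$ with $\psi(n)=\theta(n)$ for all $n\in\Gamma\cap\Z$.
\end{lemma}

\begin{proof}
We apply Chevalley's theorem with the order of $\theta$ as exponent and obtain
a modulus $v$. Then $\theta$ is trivial on the kernel of the reduction
$\Gamma\to(\Z/v\Z)^\times$, so it defines a character of the image. We extend this
character to $(\Z/v\Z)^\times$ and let $\psi$ be the primitive character inducing
the extension.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eigenmeasures}]
\step{Roots of Unity}
By Lemma~\ref{lem:characters}, there is a primitive $\psi$ with $\psi(p)=f(p)$ for
$p\in S$. By \eqref{eq:nu-psi}, the measure $\nu_\psi$ is non-zero and satisfies
\eqref{eq:eigen}.

\step{Invariance}
We turn to the second part. For $q\in S$, the image of $\abs{\nu}$ under
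$y\mapsto qy$ is at least $\abs{f(q)\nu}=\abs{\nu}$. The two measures have the same
total mass, so they are equal.

\step{Atoms}
Let $p\in S$ be such that $f(p)$ is not a root of unity, and suppose that $y$ is an
atom of $\abs\nu$. By invariance, each point $p^jy$ has at least the mass of $y$.
There are thus only finitely many such points, and one of them, say $z$,
satisfies $p^nz=z$ for some $n\ge1$. The preimage of $\{z\}$ under multiplication
by $p^n$ contains $z$ and has the same $\abs\nu$-measure as $\{z\}$. Its
$\nu$-measure is therefore $\nu(\{z\})$. It follows that
$f(p)^n\nu(\{z\})=\nu(\{z\})\ne0$, a contradiction.

\step{Lebesgue Measure}
By \eqref{eq:eigen} and $f(p)\ne1$, we have $\hat\nu(0)=0$. Hence $\hat\nu(n)\ne0$
for some $n\neq0$, and $\abs{\hat\nu(p^jn)}=\abs{\hat\nu(n)}$ for all $j\ge0$. By the
Riemann--Lebesgue lemma, $\nu$ is not absolutely continuous.
\end{proof}

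\section{The Exponent $k$: Proof of Theorem~\ref{thm:lower}~(1)}
\label{sec:proof-full}

\begin{proof}[Proof of Theorem~\ref{thm:lower}~(1)]
We first find an eigenmeasure $\nu$ with $\int B\,\dd\nu\ne0$.

\step{Roots of Unity}
Suppose that $f(p)$ is a root of unity for all $p\in S$. By
Lemma~\ref{lem:characters}, there is a primitive $\psi$ with $\psi(p)=f(p)$ for
$p\in S$ and $\psi(-1)=-\chi(-1)$. Then $\nu_\psi$ is an eigenmeasure. The character
$\bchi\psi$ is odd and hence non-principal, so
\begin{equation*}
  \int B\,\dd\nu_\psi=\kappa\sum_{h\ne0}\frac{\bchi(h)\psi(h)}h
  =2\kappa L(1,\bchi\psi)\ne0.
\end{equation*}

\step{Other Values}
Otherwise, we start with any non-zero eigenmeasure $\nu$. The image of an
eigenmeasure under multiplication by an integer is again an eigenmeasure. As
$\hat\nu(0)=0$, we may therefore assume that $\hat\nu(1)\ne0$.

By Lemma~\ref{lem:characters}, there is an odd primitive $\psi$ with $\psi(p)=1$
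for $p\in S$. The convolution $\nu*\nu_\psi$ is an eigenmeasure whose Fourier
coefficients at $1$ and $-1$ are $\hat\nu(1)$ and $-\hat\nu(-1)$. Replacing $\nu$ by
it if necessary, we may assume that
\begin{equation}\label{eq:parity}
  \hat\nu(1)\ne\chi(-1)\hat\nu(-1).
\end{equation}
Let $\rho\coloneqq\nu*\nu_{\bchi}$, so that $\hat\rho(n)=\bchi(n)\hat\nu(n)$. For
$m\ge1$, termwise integration gives
\begin{equation*}
  \int\beta(my)\,\dd\rho(y)=-\frac1{2\pi i}\sum_{h\ne0}\frac{\bchi(mh)\hat\nu(mh)}h
  =-\frac{\bchi(m)}{2\pi i\kappa}\int B(my)\,\dd\nu(y).
\end{equation*}
If the last integral vanished for all $m$, then Davenport's theorem would give
$\int\sin(2\pi y)\,\dd\rho(y)=0$. This means $\hat\rho(1)=\hat\rho(-1)$, contrary to
\eqref{eq:parity}. So for some $m$, the image of $\nu$ under $y\mapsto my$ is as
required.

\step{Pairing with the Fluctuation}
Let $\nu$ be an eigenmeasure with $I\coloneqq\int B\,\dd\nu\ne0$. For $d\mid D$, we have
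$\int B(dy)\,\dd\nu(y)=f(d)I$. Therefore
\begin{equation*}
  \int\Psi_K\,\dd\nu=I\sum_{d\mid D}c_df(d)
  =IC_f\prod_{p\in S}\sum_{0\le a\le K}\gamma_p(a)f(p)^a.
\end{equation*}
By \eqref{eq:local}, all summands with $0<a<K$ have the same value
$(f(p)-\chi(p))f(p)^{K-1}$. The two other summands are bounded. Thus
\begin{equation*}
  \abs[\Big]{\int\Psi_K\,\dd\nu}
  =\abs{IC_f}\prod_{p\in S}\bigl(\abs{f(p)-\chi(p)}K+O(1)\bigr)\gg K^k
\end{equation*}
for large $K$. As $\nu$ does not depend on $K$, we get $\sup\abs{\Psi_K}\gg K^k$.
Remark~\ref{rem:reduction} completes the proof.
\end{proof}

\section{The Exponent $(k+1)/2$: Proof of Theorem~\ref{thm:lower}~(2)}
\label{sec:proof-half}

\begin{proof}[Overview of the Proof]
We fix a prime $p\in S$ and sort the frequencies $d\mid D$ by $v_p(d)$. At
valuations spaced $O(\log K)$ apart, we select almost $K^{k-1}$ frequencies and
build one factor of a Riesz product from them. This factor also contains the
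differences of the selected frequencies, and these could resonate with $\Psi_K$.
To prevent this, we discard all frequencies whose $p$-adic unit part is not close
to $1$, and we make the selection so that no difference has a unit part close
to $1$. The harmonics $h\ne\pm1$ of $B$ are removed by M\"obius inversion up to a
power of $K$; the remaining ones are handled by Bessel's inequality.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}~(2)]
\step{Choice of Parameters}
We may assume that $\eps<1$. Since $k\ge2$, there is an odd prime $p\in S$. Let
$C_1$ be the constant in Yu's theorem for $p$ and the other primes of $S$. Set
$C_2\coloneqq C_1+2k$ and $R\coloneqq\ceil{C_2\log K}$, and fix an integer
$s\ge C_2(\log p)/\eps$. Throughout, $K$ is sufficiently large. Then
$p^R\ge K^{2k}$, and
\begin{equation}\label{eq:separation}
  v_p(u-u')\le R-s\qquad\text{for distinct divisors $u$, $u'$ of $(P/p)^K$}.
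\end{equation}
Let $U$ be the set of divisors $u$ of $(P/p)^K$ with $u\equiv1\pmod{p^s}$. It contains
all divisors whose exponents are multiples of $(p-1)p^{s-1}$, so $\abs{U}\gg K^{k-1}$.

\step{A Set with Restricted Differences}
We claim that there is a set $V\subseteq U$ with $\abs{V}\gg K^{k-1-\eps}$ such that
\begin{equation}\label{eq:avoid}
  u-u'\not\equiv p^i\pmod{p^{i+s}}\qquad\text{for $u$, $u'\in V$ and $0\le i\le R-s$}.
\end{equation}
We write residues modulo $p^R$ with $R$ digits in base $p$, at the positions
$0,\ldots,R-1$. Let $Z$ be the set of residues whose digits vanish at all positions
divisible by $s$. It has density $p^{-\ceil{R/s}}\gg K^{-\eps}$. At these positions, a
difference of two elements of $Z$ has the digit $0$ or $p-1$, depending on whether
a borrow occurs. As $p\ge3$, this digit is never~$1$.

Let $c\coloneqq1+p+\dots+p^{s-1}$. Averaging over $z$ modulo $p^R$ shows that for some
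$z$, the set $V\coloneqq\{u\in U: (cu+z)\bmod p^R\in Z\}$ has the required size. If
\eqref{eq:avoid} failed, then $cu-cu'\equiv cp^i\pmod{p^{i+s}}$ would have the digit
$1$ at the $s$ consecutive positions $i,\ldots,i+s-1$. One of these is divisible
by $s$. This contradiction proves the claim.

\step{The Riesz Product}
By a \emph{level} we mean a multiple $a$ of $R$ with $0\le a\le K$. There are at least
$K/R$ levels. For a level $a$ and $u\in V$, let
$\theta_{a,u}\coloneqq\abs{c_{p^au}}/c_{p^au}$, and set
\begin{equation*}
  W_a(y)\coloneqq\frac12\abs[\bigg]{1+\frac1{\sqrt{\abs{V}}}\sum_{u\in V}\theta_{a,u}\,e(-p^auy)}^2,
  \qquad W\coloneqq\prod_aW_a.
\end{equation*}
We have $0\le W_a\le1+\abs{V}\le K^k$. Expanding the square gives
\begin{equation*}
  W_a(y)=\sum_{n\in V\cup(-V)\cup(V-V)}\omega_a(n)\,e(-p^any).
\end{equation*}
The three sets are disjoint because their elements are congruent to $1$, $-1$ and
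$0$ modulo $p$, respectively. Thus $\omega_a(0)=1$ and
$\omega_a(u)=\theta_{a,u}/(2\sqrt{\abs{V}})$ for $u\in V$. By \eqref{eq:separation}, every
non-zero index $n$ satisfies $v_p(n)\le R-s$.

The coefficient $\widehat W(n)\coloneqq\int_0^1e(ny)W(y)\,\dd y$ is the sum of
$\prod_a\omega_a(n_a)$ over all representations $n=\sum_ap^an_a$ with
$n_a\in V\cup(-V)\cup(V-V)$. If $a$ is the least level with $n_a\ne0$ in such a
representation, then
\begin{equation}\label{eq:least}
  n\equiv p^an_a\pmod{p^{a+R}}\qquad\text{and}\qquad v_p(n)=a+v_p(n_a)<a+R.
\end{equation}
In particular, $0$ has only the trivial representation. So $W$, and likewise every
partial product of the $W_a$, is a probability density.

\step{Main Coefficients}
Let $d=p^ju$ with $u\in U$ and $j\ge0$. We claim that
\begin{equation}\label{eq:main-coefficient}
  \widehat W(d)=\begin{cases}
    \theta_{j,u}/(2\sqrt{\abs{V}})&\text{if $j$ is a level and $u\in V$},\\
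    0&\text{otherwise}.
  \end{cases}
\end{equation}
Consider a representation of $d$, its least level $a$ with $n_a\neq0$, and
$i\coloneqq v_p(n_a)\le R-s$. By \eqref{eq:least}, we have $j=a+i$ and
$n_a\equiv p^iu\pmod{p^R}$. Hence $n_a\equiv p^i\pmod{p^{i+s}}$. This excludes
$n_a\in V-V$ by \eqref{eq:avoid}, and it excludes $n_a\in-V$ because $p$ is odd.

So $n_a\in V$, $j=a$ and $n_a\equiv u\pmod{p^R}$. By \eqref{eq:separation}, $n_a=u$. The
other terms of the representation then add up to $0$, so they all vanish. This
proves \eqref{eq:main-coefficient}.

\step{Other Coefficients}
Next, we show that
\begin{equation}\label{eq:bessel}
  \sum_{\abs{h}\le Y}\abs{\widehat W(hd)}^2\ll K^{2k}Y^{1/2}\qquad\text{for $d\mid D$ and $Y\ge1$}.
\end{equation}
Let $j\coloneqq v_p(d)$, and let $\ell$ be minimal with $p^\ell>2Y$. Let $W'$ be the
product of the $W_a$ with $j-R<a<j+\ell$, and let $W''$ be the product of those with
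$a\ge j+\ell$. By \eqref{eq:least}, a representation of a multiple of $p^j$ has
$n_a=0$ for all $a\le j-R$. Thus
\begin{equation*}
  \widehat W(hd)=\int_0^1e(hdy)\,W'(y)\,W''(y)\,\dd y.
\end{equation*}
All frequencies of $W''$ are divisible by $p^{j+\ell}$, whereas $(h-h')d$ is not if
$h\ne h'$ and $\abs{h}$, $\abs{h'}\le Y$. The functions $e(hdy)$, $\abs{h}\le Y$, are therefore
orthonormal with respect to the probability measure $W''(y)\,\dd y$. By Bessel's
inequality, the sum in \eqref{eq:bessel} is at most
\begin{equation*}
  \int_0^1W'(y)^2\,W''(y)\,\dd y\le\max W'\le K^{k(\ell/R+2)}\le K^{2k}p^{\ell/2}\ll K^{2k}Y^{1/2}.
\end{equation*}
Here we used that $W'W''$ has mean $1$, that $W'$ has at most $\ell/R+2$ factors,
and that $K^{2k}\le p^R$.

\step{Filtering the Frequencies}
Let $\Gamma_0$ consist of all positive elements $p^ju$ of $\Gamma$ with $j\in\Z$,
$v_p(u)=0$ and $u\equiv1\pmod{p^s}$. This is a subgroup of finite index. For each
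character of $\Gamma/\Gamma_0$, we choose $\psi$ as in Lemma~\ref{lem:characters}, and we
let $\eta$ be the average of the measures $\nu_\psi$. Then $\eta$ does not depend on $K$,
we have $\abs{\hat\eta(n)}\le1$ for all $n$, and on $\Gamma\cap\Z$ the function $\hat\eta$
is the indicator function of $\Gamma_0$.

Let $H\coloneqq K^{16k}$ and
\begin{equation*}
  G(y)\coloneqq\sum_{m\le H}\frac{\mu(m)\bchi(m)}m\Psi_K(my).
\end{equation*}
Then $\sup\abs{G}\ll(\log K)\sup\abs{\Psi_K}$. By \eqref{eq:B}, we have
\begin{equation*}
  G(y)=\kappa\sum_{d\mid D}c_d\sum_{h\ne0}\frac{\bchi(h)\mu_H(h)}h\,e(hdy)
  \qquad\text{with}\qquad\mu_H(h)\coloneqq\sum_{m\mid h,\ 1\le m\le H}\mu(m).
\end{equation*}
Note that $\mu_H(\pm1)=1$, that $\mu_H(h)=0$ for $1<\abs{h}\le H$, and that
$\mu_H(h)\ll\abs{h}^{1/8}$ by the divisor bound.

\step{Conclusion}
Since $W$ is a probability density, the integral
\begin{equation*}
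  \Lambda\coloneqq\iint G(y+z)W(y)\,\dd y\,\dd\eta(z)
  =\kappa\sum_{d\mid D}c_d\sum_{h\ne0}\frac{\bchi(h)\mu_H(h)}h\,\widehat W(hd)\,\hat\eta(hd)
\end{equation*}
satisfies $\abs{\Lambda}\ll(\log K)\sup\abs{\Psi_K}$. The sum is finite because $W$ is a
trigonometric polynomial.

The terms with $h=-1$ vanish because $-d\notin\Gamma_0$. For $h=1$, only the divisors
$d=p^ju$ with $u\in U$ remain. By \eqref{eq:main-coefficient} and \eqref{eq:size-c},
they contribute $\kappa$ times
\begin{equation*}
  \sum_a\sum_{u\in V}\frac{\abs{c_{p^au}}}{2\sqrt{\abs{V}}}\gg\frac KR\sqrt{\abs{V}}
  \gg\frac{K^{(k+1-\eps)/2}}{\log K}.
\end{equation*}
For a fixed $d$, the Cauchy--Schwarz inequality and \eqref{eq:bessel} bound the terms
with $Y/2<\abs{h}\le Y$ by $O(Y^{-7/8}\cdot Y^{1/2}\cdot K^kY^{1/4})=O(K^kY^{-1/8})$. We sum
over $Y=2H$, $4H$, \ldots\ and over the $(K+1)^k$ divisors $d$. The terms with
$\abs{h}>H$ thus contribute $O(K^{2k}H^{-1/8})=O(1)$. Altogether,
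\begin{equation*}
  \sup\abs{\Psi_K}\gg\frac{K^{(k+1-\eps)/2}}{(\log K)^2}\gg K^{(k+1)/2-\eps},
\end{equation*}
and Remark~\ref{rem:reduction} completes the proof.
\end{proof}

\section{From Large Sums to Eigenmeasures: Proof of Theorem~\ref{thm:converse}}
\label{sec:proof-converse}

In this section, $f$ is a modified character with modification set $S$. Let
$\mathcal N$ be the set of positive integers in $\Gamma$, and let
$A(x)\coloneqq\sum_{n\le x,\ \gcd(n,P)=1}\chi(n)$. This is the summatory function of a
non-principal character modulo $b\coloneqq QP$, so it has period $b$. Splitting off
from each $n$ its largest divisor in $\mathcal N$, we obtain
\begin{equation}\label{eq:explicit}
  F(x)=\sum_{m\in\mathcal N,\ m\le x}f(m)A(x/m).
\end{equation}
The sum has $O((\log x)^k)$ terms.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
If there is a non-zero eigenmeasure, then \eqref{eq:conjecture} follows from
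Theorem~\ref{thm:lower}. Conversely, assume \eqref{eq:conjecture}. We will read
\eqref{eq:explicit} as an integral and pass to a weak limit. Since $A$ has jumps, we
do this on a space of digit sequences, where it becomes continuous.

\step{Setting}
Let $\Omega\coloneqq\{0,\ldots,b-1\}^{\Z_{\ge0}}$ with the product topology. We define
$\repr\colon\T\to\Omega$ and $\val\colon\Omega\to\T$ by
\begin{equation*}
  \repr(y)_j\coloneqq\floor{b^{j+1}y}\bmod b,\qquad
  \val(\omega)\coloneqq\sum_{j\ge0}\omega_jb^{-j-1}.
\end{equation*}
Let $E$ be the countable set of sequences which are eventually equal to $b-1$. Then
$\repr$ is a Borel bijection from $\T$ onto the dense set $\Omega\setminus E$, with inverse
$\val$. The map $\val$ is continuous on $\Omega$ and injective on $E$.

For $p\in S$, we have $p\mid b$, and we define a continuous map $T_p\colon\Omega\to\Omega$ by
\begin{equation*}
  (T_p\omega)_j\coloneqq p\,\bigl(\omega_j\bmod(b/p)\bigr)+\floor{p\,\omega_{j+1}/b}.
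\end{equation*}
Write $b^{j+1}y=N+\vartheta$ with $N\in\Z$ and $0\le\vartheta<1$. Then
$\floor{b^{j+1}py}=pN+\floor{p\vartheta}$ and
$\floor{p\vartheta}=\floor{p\floor{b\vartheta}/b}$. This shows that
$T_p(\repr(y))=\repr(py)$. By density, $\val(T_p\omega)=p\,\val(\omega)$ for all $\omega$.
The map $T_p$ sends $\Omega\setminus E$ into itself by the previous identity, and it sends $E$
into itself by its definition. Hence $T_p^{-1}E=E$.

\step{A Weak Limit}
For $x\ge2$, let
\begin{equation*}
  \lambda_x\coloneqq\frac1{(\log x)^k}\sum_{m\in\mathcal N,\ m\le x}f(m)\,\delta_{\repr(x/(bm))}.
\end{equation*}
These measures have bounded total variation. By \eqref{eq:explicit}, the integral
of the continuous function $\omega\mapsto A(\omega_0)$ against $\lambda_x$ is
$F(x)/(\log x)^k$. By \eqref{eq:conjecture} and compactness, $\lambda_x$ converges
weakly to a measure $\lambda\ne0$ along some sequence $x\to\infty$.

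The map $T_p$ sends the point belonging to $pm$ to the point belonging to $m$, and
$f(pm)=f(p)f(m)$. So in $(T_p)_*\lambda_x-f(p)\lambda_x$, all terms cancel except those
of the first measure with $p\nmid m$ and those of the second with $x/p<m\le x$. In both
cases, $m$ is determined by the exponents of the other $k-1$ primes. The difference
therefore has total variation $O(1/\log x)$. In the limit,
\begin{equation*}
  (T_p)_*\lambda=f(p)\lambda\qquad\text{for $p\in S$}.
\end{equation*}

\step{Descent}
As $T_p^{-1}E=E$, the restrictions of $\lambda$ to $E$ and to $\Omega\setminus E$ satisfy the
same equations. At least one of them is non-zero. Let $\nu$ be its image under $\val$.
On either set, $\val$ is injective with a Borel inverse, so $\nu\ne0$. Since
$\val(T_p\omega)=p\,\val(\omega)$, the measure $\nu$ is an eigenmeasure.
\end{proof}

\section{Proof of Theorem~\ref{thm:simple}}\label{sec:proof-simple}

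\begin{proof}[Proof of Theorem~\ref{thm:simple}]
A modified character satisfies \eqref{eq:close}, and $M=M_0$. The upper bound in the
first part follows from \eqref{eq:explicit}. The lower bound follows from
Proposition~\ref{prop:eigenmeasures}~(1) and Theorem~\ref{thm:lower}~(1). The second
part is a special case of Theorem~\ref{thm:lower}~(2).

For the third part, suppose that $M(X)$ is not $o((\log X)^k)$. Then
\eqref{eq:conjecture} holds, and Theorem~\ref{thm:converse} provides a non-zero
eigenmeasure $\nu$. By Proposition~\ref{prop:eigenmeasures}~(2), the probability measure
$\abs\nu/\abs\nu(\T)$ contradicts Furstenberg's conjecture for every pair of primes in~$S$.
\end{proof}

\end{document}
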